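\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal C}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bz}{\mathbf z}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\Qs}{Q_{\rm s}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\title[The vacuum front for the relativistic Boltzmann equation]{J\"uttner lower bounds and the sharp vacuum front for the relativistic Boltzmann equation}
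\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a solution of the spatially inhomogeneous relativistic Boltzmann equation, with or without angular cutoff, lies above a J\"uttner distribution at every point inside the light cone of its initial data, as long as its energy density is bounded. For data with bounded momenta, we find the exact rate at which the gas thins out near the light cone: at distance $\delta$ from it, the logarithm of the density is asymptotic to an explicit multiple of $\delta^{-1/2}\log\delta$. If the gas starts from a convex region, then near the front it lies between two J\"uttner distributions with the same velocity and comparable temperatures. For bounded cross sections, the description of the front is unconditional and applies to the global solutions of DiPerna--Lions type.
\end{abstract}

\maketitle

\section{Introduction}

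The relativistic Boltzmann equation governs the density $f(t,x,p)\geq 0$ of a dilute gas of fast particles, where $t\in[0,T]$ is time, $x\in\R^3$ is position, and $p\in\R^3$ is momentum. We set the particle mass and the speed of light equal to one, and write
\[
p^0=\sqrt{1+|p|^2},\qquad \hat p=p/p^0,\qquad \bp=(p^0,p),\qquad \ip{\bp}{\bq}=p^0q^0-p\cdot q .
\]
In this notation, $f$ solves
\begin{equation}\label{e:RB}
\partial_tf+\hat p\cdot\nabla_xf=Q(f,f)=\frac1{p^0}\int_{\R^3}\int_{\mathbb S^2}W(g,\theta)\big(f(q')f(p')-f(q)f(p)\big)\dd\omega\,\frac{\mathrm dq}{q^0}.
\end{equation}
Here $g=g(p,q)=\sqrt{2\ip{\bp}{\bq}-2}$ is the relative momentum, $\omega$ runs over the two-sphere of unit spacelike vectors orthogonal to $\bp+\bq$, and
\[
\bp'=\frac{\bp+\bq}2+\frac g2\,\omega,\qquad \bq'=\frac{\bp+\bq}2-\frac g2\,\omega,\qquad \cos\theta=-\frac{\ip{\omega}{\bp-\bq}}{g}.
\]
The kernel is $W=g\sqrt{g^2+4}\,\sigma(g,\theta)$, where $\sigma\ge 0$ is the cross section. After the usual symmetrization, it is supported in $\theta\le\pi/2$. We assume that, for some $s\in(0,1)$ and $C_0,N\geq1$,
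\begin{align}
W(g,\theta)&\geq C_0^{-1}\min\{g,g^{-1}\}^N &&\text{for }\pi/4\le\theta\le\pi/2,\label{e:W-lower}\\
W(g,\theta)+g|\partial_gW(g,\theta)|&\leq C_0(1+g)^{4-2s}\theta^{-2-2s}&&\text{for }0<\theta\le\pi/2.\label{e:W-upper}
\end{align}
This includes hard balls ($\sigma$ constant), as well as the non-cutoff cross sections $\sigma=g^ab(\theta)$ with $b\approx\theta^{-2-2s}$ and $-1\le a\le 2-2s$.

This article determines how such a gas invades a vacuum. Free particles with bounded momenta stay well inside the light cone. Collisions, however, can concentrate the energy of many particles in a single one. Two questions arise.
\begin{enumerate}
\item[(a)] \emph{Positivity.} Does the gas fill the whole light cone, and does it dominate an equilibrium there? The equilibria of \eqref{e:RB} are the J\"uttner distributions, which are the multiples of $e^{-\beta\ip{\bu}{\bp}}$. In the Newtonian theory, lower bounds of this kind underlie both coercivity estimates and quantitative entropy methods.
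\item[(b)] \emph{The front.} How much gas is found at distance $\delta$ from the light cone, and how are its momenta distributed?
\end{enumerate}

By a \emph{classical solution}, we mean a bounded continuous $f\geq0$ on $[0,T]\times\R^6$ that is $C^1$ in $(t,x)$ and $C^2$ in $p$, and satisfies \eqref{e:RB} at every point with $t>0$. The collision integral is the limit of the integrals over $\{\theta>\eps\}$, and $\fin$ denotes $f(0,\cdot,\cdot)$. Our lower bounds are conditional on
\begin{equation}\label{e:energy}
\sup_{t\in[0,T],\,x\in\R^3}\int_{\R^3}p^0f(t,x,p)\dd p\le M_0 .
\end{equation}
For upper bounds, we ask for exponential decay at some rate, however slow:
\begin{equation}\label{e:decay}
\sup_{[0,T]\times\R^6}e^{\beta_0p^0}f<\infty\qquad\text{for some }\beta_0\in(0,1].
\end{equation}
Our first result answers (a).

\begin{theorem}\label{t:lower}
Assume \eqref{e:W-lower} and \eqref{e:W-upper}, and let $f$ be a classical solution satisfying \eqref{e:energy}. If $\fin\geq\ell 1_{B_r(x_0)\times B_r(p_0)}$ for some $\ell,r\in(0,1]$, then
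\[
f(t,x,p)\geq e^{-\beta(t,x)p^0}\qquad\text{for }0<t\le T,\quad |x-x_0|<t+r,\quad p\in\R^3 .
\]
The function $\beta$ is bounded on compact subsets of this region of $(t,x)$, in terms of $s$, $C_0$, $N$, $M_0$, $T$, $\ell$, $r$, and $p_0$ only.

If \eqref{e:decay} also holds and $\Omega=\{x:\fin(x,\cdot)\not\equiv0\}$, then for $t>0$ one has $f(t,x,p)>0$ if and only if $\dist(x,\Omega)<t$.
\end{theorem}

The equilibria show that the exponential tail cannot be improved. For periodic solutions, the theorem gives a J\"uttner lower bound that is uniform in $x$ as soon as light has crossed the torus.

For question (b), we need to know how the data meet the vacuum. Let $K(p)=p^0-1$ be the kinetic energy.

\begin{definition}\label{d:data}
Let $E>0$ and $\alpha\geq0$. Let $\Omega\subset\R^3$ be an open set such that, for some $r_0>0$, every boundary point of $\Omega$ lies on the boundary of a ball of radius $r_0$ contained in $\Omega$. We say that $\fin$ is \emph{of type $(\Omega,E,\alpha)$} if it vanishes outside $\Omega\times\{K\le E\}$, if $\fin\le C_1\dist(x,\Omega^c)^\alpha$ for some $C_1$, and if for each $E'<E$ there is $c_1>0$ with
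\[
\fin\geq c_1\min\{1,\dist(x,\Omega^c)\}^\alpha\qquad\text{on }\Omega\times\{K\le E'\}.
\]
\end{definition}

When $0<\dist(x,\Omega)<t$, let $x_b$ be a point of $\partial\Omega$ nearest to $x$, and let $u$ be the momentum with velocity $\hat u=(x-x_b)/t$. Set
\[
\delta=t-\dist(x,\Omega),\qquad \gamma=u^0=\Big(1-\frac{\dist(x,\Omega)^2}{t^2}\Big)^{-1/2},
\]
so that $\gamma\sim\sqrt{t/(2\delta)}$ as $\delta\to0$. Our main result is the following.

\begin{theorem}\label{t:front}
Assume \eqref{e:W-lower} and \eqref{e:W-upper}. Let $f$ be a classical solution satisfying \eqref{e:decay}, with data of type $(\Omega,E,\alpha)$, and fix $t_*\in(0,T]$.
\begin{enumerate}
\item[(a)] As $\delta\to0^+$, uniformly in $t\in[t_*,T]$ and in $x$,
\[
\log\int_{\R^3}f(t,x,p)\dd p=-(1+o(1))\,\frac{1+\alpha}{E}\,\sqrt{\frac t{2\delta}}\,\log\frac1\delta .
\]
\item[(b)] If $\Omega$ is convex, there are $c,C>0$ such that, for $t\in[t_*,T]$ and all small $\delta>0$,
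\[
\exp\Big(-C\gamma\log\tfrac1\delta\,\ip{\bu}{\bp}\Big)\le f(t,x,p)\le\exp\Big(-c\gamma\log\tfrac1\delta\,\ip{\bu}{\bp}\Big)\qquad\text{for all }p\in\R^3.
\]
\end{enumerate}
\end{theorem}

The constant in (a) does not depend on the cross section or on the size of the data. In particular, it is the same with and without cutoff. We do not identify the best constants in (b).

Both theorems are a priori estimates, and we do not construct non-cutoff solutions with vacuum. For bounded $\sigma$, the assumptions on the solution can be removed. In that case, $Q(f,f)=Q^+(f)-\nu(f)f$ splits into gain and loss terms, and $\nu(f)\le C\int f\dd p$. We call a nonnegative $f\in C([0,T];L^1(\R^6))$ a \emph{weak solution} if, along almost every characteristic $t\mapsto(t,x+t\hat p,p)$, it is absolutely continuous and satisfies \eqref{e:RB}, and if $\partial_t\int f\dd p+\nabla_x\cdot\int\hat pf\dd p=0$ in distributions. The global large-data solutions of \cite{DE,Jiang} are of this kind, since the continuity equation passes to weak limits.

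\begin{theorem}\label{t:weak}
Let $\sigma$ be bounded and satisfy \eqref{e:W-lower}. Let $f$ be any weak solution with data of type $(\Omega,E,\alpha)$, where $\Omega$ is bounded. Then $f>0$ almost everywhere on $\{\dist(x,\Omega)<t\}$, and $f=0$ almost everywhere on the complement. After a modification on a null set, $f$ satisfies both conclusions of Theorem \ref{t:front}.
\end{theorem}

\subsection{Prior lower bounds}
For the Newtonian equation, the first lower bounds are due to Carleman \cite{Carleman}. Maxwellian lower bounds were obtained by Pulvirenti--Wennberg \cite{PW} in the homogeneous cutoff case, by Mouhot \cite{Mouhot} on the torus, and by Briant \cite{Briant} in convex domains with vacuum in the data. Without cutoff, they are due to Imbert--Mouhot--Silvestre \cite{IMS} and, in the presence of vacuum, to Henderson--Snelson--Tarfulea \cite{HST}. Newtonian velocities are unbounded, so these works have no front to describe.

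For \eqref{e:RB}, there are global solutions near equilibrium, with cutoff \cite{GS} and without it \cite{JS}, and near vacuum \cite{Glassey,Strain}. Renormalized solutions and their causality were studied by Dudy\'nski and Ekiel-Je\.zewska \cite{DE}, and pointwise upper bounds in the homogeneous case by Jang--Strain--Yun \cite{JSY}. We know of no earlier quantitative lower bound for \eqref{e:RB} in an initially empty region, and no earlier estimate of the front, even for hard balls. See \cite{CK} for the physical background.

\subsection{Method of proof}
The rate in Theorem \ref{t:front}(a) has a simple explanation. To get within $\delta$ of the light cone, a particle needs energy about $\gamma$, which must be collected from about $\gamma/E$ of the initial particles. Only a layer of thickness $\delta$ in $\Omega$ lies in its past, and a collision in that layer has probability about $\delta^{1+\alpha}$. The total cost is $\delta^{(1+\alpha)\gamma/E}$.

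For the lower bounds, we alternate two barrier arguments, as in \cite{HST}. The first carries a bound along characteristics (Lemma \ref{l:transport}). The second, which goes back to \cite{IMS}, enlarges the set of momenta where the bound holds (Lemma \ref{l:merge}). We make both Lorentz covariant. To reach the exact constant, we also replace the usual doubling iteration \cite{PW} by one that merges unequal energies with an arbitrarily small loss.

For the upper bounds, we compare $f$ with local equilibria, in the spirit of \cite{KS,IS,GPV}, using a contact point argument as in \cite{IMSdecay}. Our barrier is the minimum of two local J\"uttner distributions. One charges a particle for its own energy, and the other for the energy needed to reach its position. Both contain a Killing or conformal Killing field of Minkowski space, which makes their collision frequency negligible outside a set of times of length comparable to $\delta$. The upper bound is also used in the proof of the lower bound, where it shows that the fastest particles travel almost undisturbed.

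\subsection{Comparison with the relativistic Landau equation}
The closest result to ours is the recent work of Henderson--Snelson--Tarfulea--Taskovi\'c \cite{HSTT} on the relativistic Landau equation. They prove positivity inside the light cone, with Gaussian lower bounds in $p$. They also show that, for fixed $p$, the solution vanishes doubly exponentially in $1/\delta$ at the front. The powers of $\delta$ in their upper and lower bounds differ. For \eqref{e:RB}, Theorem \ref{t:front}(b) gives $-\log f\approx\delta^{-1}\log(1/\delta)$ for fixed $p$, which is a single exponential. The reason is that a gas of density $\eps$ produces a given change of momentum with probability about $e^{-1/\eps}$ by diffusion, but with probability a power of $\eps$ by jumps.

\subsection{Notation}
Constants $c,C>0$ may change from line to line. Unless we say otherwise, they depend only on $s$, $C_0$, $N$, and $M_0$. For a four-vector, $|\cdot|$ is the Euclidean norm. The kinetic energy of $p$ in the rest frame of $u$ is $K_u(p)=\ip{\bu}{\bp}-1$. Since $\ip{\bu}{\bp}$ is the hyperbolic cosine of the distance on the mass shell, we have
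\begin{equation}\label{e:triangle}
\ip{\bv}{\bp}\le2\ip{\bv}{\bu}\ip{\bu}{\bp},\qquad p^0\le 2u^0\ip{\bu}{\bp},\qquad p^0\le u^0e^{\sqrt{2K_u(p)}} .
\end{equation}
The backward cone with tip $(t_1,x_1)$ is
\[
\cC=\{(t,x):0\le t\le t_1,\ |x-x_1|\le t_1-t\},
\]
and $\cC_{t_0}=\cC\cap\{t\geq t_0\}$. A characteristic through a point of $\cC$ stays in $\cC$ at all earlier times, so comparison arguments in $\cC$ need no lateral boundary condition. We fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-1,1]$.

\subsection{Outline of the paper}
Section \ref{s:prelim} collects estimates on the collision operator. Theorems \ref{t:lower}, \ref{t:front}, and \ref{t:weak} are proved in Sections \ref{s:lower}, \ref{s:front}, and \ref{s:weak}. The one exception is the vanishing statement in Theorem \ref{t:lower}, which appears at the start of Section \ref{s:front}.

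\section{Preliminaries}\label{s:prelim}

\subsection{Decomposition of the collision operator}
Write $\omega=\cos\theta\,(\bp-\bq)/g+\sin\theta\,\be$, where $\be$ belongs to the circle of unit spacelike vectors orthogonal to $\bp$ and $\bq$. Then $\mathrm d\omega=\sin\theta\dd\theta\dd\be$. With $c_\theta=\cos(\theta/2)$ and $s_\theta=\sin(\theta/2)$,
\begin{equation}\label{e:post}
\bp'=c_\theta^2\bp+s_\theta^2\bq+gc_\theta s_\theta\be,\qquad \bq'=s_\theta^2\bp+c_\theta^2\bq-gc_\theta s_\theta\be .
\end{equation}
These formulas and the measure $\mathrm dq/q^0$ are Lorentz invariant.

We take $z=q'$ as the variable of integration. This is a relativistic form of the change of variables behind the cancellation lemma of \cite{ADVW}; a Carleman representation for \eqref{e:RB} was derived in \cite{JS}.

\begin{lemma}\label{l:dual}
Fix $p$ and $\theta$. For every nonnegative function $F$,
\[
\iint W(g,\theta)F(q',\bp'-\bp)\dd\be\,\frac{\mathrm dq}{q^0}=\iint\widetilde W(h,\theta)F(z,\bk)\dd\be\,\frac{\mathrm dz}{z^0}.
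\]
On the right, $h=g(p,z)$, the vector $\be$ runs over the unit circle orthogonal to $\bp$ and $\bz$, and
\[
\bk=\bar\bk+a(h,\theta)\be,\qquad\bar\bk=\frac{h^2\tan^2(\theta/2)}{4+h^2}(\bp+\bz),
\]
for a scalar function $a$. The old variables are recovered from $\bp'=\bp+\bk$ and $\bq=\bz+\bk$, and they satisfy $g=h/c_\theta$ and $g(p,p')=g(z,q)=h\tan(\theta/2)$. Moreover,
\begin{equation}\label{e:Wtilde}
\widetilde W(h,\theta)+\theta^{-2}|\widetilde W(h,\theta)-W(h,\theta)|\le C(1+h)^{4-2s}\theta^{-2-2s}.
\end{equation}
\end{lemma}

\begin{proof}
By invariance, we may take $p=0$. Then $q^0=1+g^2/2$, and $\be=(0,e)$ with $e$ orthogonal to $n=q/|q|$. Also,
\begin{equation}\label{e:polar}
\frac{\mathrm dq}{q^0}=m(g)\dd g\dd n,\qquad m(g)=\tfrac12g^2\sqrt{g^2+4}.
\end{equation}
From \eqref{e:post}, we find $h=c_\theta g$ and $g(p,p')=g(q,q')=s_\theta g$. The direction $n'$ of $z$ is obtained from $n$ by a rotation in the plane of $n$ and $e$, through an angle that depends only on $g$ and $\theta$. Let $e'$ be the image of $e$ under this rotation. The map $(n,e)\mapsto(n',e')$ is a right translation of $SO(3)$, so it preserves the Haar measure $\mathrm dn\dd e$. This gives the identity, with $(0,e')$ as the new $\be$ and
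\[
\widetilde W(h,\theta)=G(1/c_\theta),\qquad G(\lambda)=\lambda W(\lambda h,\theta)\frac{m(\lambda h)}{m(h)}.
\]
The vector $\bk=\bp'-\bp=\bq-\bz$ lies in the span of $\bp$, $\bz$, and $(0,e')$, with coefficients depending only on $h$ and $\theta$. The relations $\ip{\bk}{\bp}=\ip{\bk}{\bz}=s_\theta^2g^2/2$ determine $\bar\bk$. Finally, \eqref{e:W-upper} and $gm'(g)\le3m(g)$ bound $G+|G'|$ on $[1,\sqrt2]$ by the right side of \eqref{e:Wtilde}. Since $G(1)=W(h,\theta)$ and $1/c_\theta-1\le C\theta^2$, \eqref{e:Wtilde} follows.
\end{proof}

In the rest frame of either $p$ or $z$, the time component of $\bp+\bz$ is $2+h^2/2$. Hence, in either frame,
\begin{equation}\label{e:k}
|\bk|\le Ch\theta\quad\text{and}\quad|\bar\bk|\le Ch^2\theta^2\qquad\text{if }h\theta\le\tfrac12 .
\end{equation}
As in the Newtonian case \cite{Silvestre}, Lemma \ref{l:dual} splits the collision operator as $Q(f,f)=\Qs(f,f)+c_ff$, where
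\begin{align*}
\Qs(f,\varphi)(p)&=\frac1{p^0}\int f(z)\int_0^{\pi/2}\widetilde W(h,\theta)\Big(\int(\varphi(p')-\varphi(p))\dd\be\Big)\sin\theta\dd\theta\,\frac{\mathrm dz}{z^0},\\
c_f(p)&=\frac{2\pi}{p^0}\int f(z)\int_0^{\pi/2}(\widetilde W-W)(h,\theta)\sin\theta\dd\theta\,\frac{\mathrm dz}{z^0}.
\end{align*}
Note that $\Qs(f,\varphi)\geq0$ at a global minimum of $\varphi$. We measure derivatives in the rest frame: with $L_p$ a Lorentz transformation taking the momentum $0$ to $p$, let
\[
[\varphi]_p=\sup_{|w|\le1}\big(|\nabla(\varphi\circ L_p)(w)|+|D^2(\varphi\circ L_p)(w)|\big).
\]

\begin{lemma}\label{l:Qs}
If $0\le\varphi\le1$, $D\geq1$, and $[\varphi]_p\le D$, then
\[
|\Qs(f,\varphi)(p)|+|c_f(p)|\le CDp^0\int z^0f(z)\dd z .
\]
\end{lemma}

\begin{proof}
The average of $\bk$ over $\be$ is $\bar\bk$. Taylor's formula in the rest frame of $p$ and \eqref{e:k} therefore bound the integral over $\be$ by $CD\min\{1,h^2\theta^2\}$. Since $\int_0^\infty\min\{1,h^2\theta^2\}\theta^{-1-2s}\dd\theta=Ch^{2s}$, \eqref{e:Wtilde} bounds both integrals in $\theta$ by $CD(1+h)^4\le CD(p^0z^0)^2$.
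\end{proof}

The same estimate shows that the decomposition is valid for classical solutions satisfying \eqref{e:energy}.

\subsection{Adding kinetic energies}
A collision can give nearly all of the available kinetic energy to one particle. The next lemma quantifies this.

\begin{lemma}\label{l:gain}
Assume \eqref{e:W-lower}. Let $0<R_2\le R_1\le2R_2$, $\xi\in(0,\frac14]$, and $\kappa=\xi\min\{R_2,R_2^{-1}\}$. If $K_u(p)\le(1-\xi)(R_1+R_2)$, then
\[
\iint W(g,\theta)\,1_{\{K_u(p')\le R_1\}}1_{\{K_u(q')\le R_2\}}\dd\omega\,\frac{\mathrm dq}{q^0}\geq c\kappa^{N+4}.
\]
\end{lemma}

\begin{proof}
We may take $u=0$. Define $\theta_0\in[\arccos\frac13,\frac\pi2]$ by $c_{\theta_0}^2=R_1/(R_1+R_2)$. Consider collisions with $\theta_0-\xi/2\le\theta\le\theta_0$ and $|q|\le\kappa/8$. For these, $\theta\geq\pi/4$, $c_\theta^2\le(1+\xi/2)c_{\theta_0}^2$, and $s_\theta^2\le s_{\theta_0}^2$. Thus
\[
c_\theta^2K(p)\le(1-\xi/2)R_1,\qquad s_\theta^2K(p)\le(1-\xi)R_2 .
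\]
The relation $\ip{\be}{\bq}=0$ implies $|\be^0|\le|q|$, and $g\le|p-q|\le3R_2+2$. Therefore
\[
K(q)+\tfrac12g|\be^0|\le2(1+R_2)|q|\le\xi R_2/2 .
\]
The time components of \eqref{e:post} now give $K(p')\le R_1$ and $K(q')\le R_2$.

By \eqref{e:polar}, if we discard those $q$ with $g(p,q)\le c\kappa$ for a small $c$, the remaining ones still have measure at least a constant times $\kappa^3$. For them, $c\kappa\le g\le2/\kappa$, so $W\geq c\kappa^N$. The admissible $\omega$ have measure at least $c\xi\geq c\kappa$.
\end{proof}

\section{Lower bounds inside the light cone}\label{s:lower}

Throughout this section, $f$ is a classical solution satisfying \eqref{e:energy}, and $\cC$ is a backward cone whose tip has time coordinate at most $T$.

\subsection{Transporting lower bounds}
The following is a covariant version of \cite[Lemma 3.1]{HST}. The loss is measured by the energy density inside the cone, which will be very small near the front.

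\begin{lemma}\label{l:transport}
Let $0\le\psi(x,p)\le1$ be smooth, and set $\Psi(t,x,p)=\psi(x-(t-t_0)\hat p,p)$. Suppose that $D\geq 1$, and that $p^0\le P$ and $[\Psi(t,x,\cdot)]_p\le D$ at all points of $\cC_{t_0}\times\R^3$ where $\Psi>0$. Let $M(t)$ be continuous, with $\int p^0f\dd p\le M(t)$ in $\cC_{t_0}$. If $f\geq\ell\psi$ on $(\cC\cap\{t=t_0\})\times\R^3$, then
\[
f\geq\ell\Big(\Psi-CPD\int_{t_0}^tM\Big)\qquad\text{in }\cC_{t_0}\times\R^3 .
\]
\end{lemma}

\begin{proof}
For $\eta>0$, let $\underline f$ be the right side minus $\eta(1+t-t_0)$. Then $f>\underline f$ when $t=t_0$, and also wherever $\Psi=0$. If $f>\underline f$ fails somewhere, compactness gives a first contact point, at which $t>t_0$ and $\Psi>0$. Following the characteristic backward from this point, we find
\[
Q(f,f)\le(\partial_t+\hat p\cdot\nabla_x)\underline f=-C\ell PDM-\eta .
\]
At the same point, $f-\underline f$ has a global minimum in $p$, and $f\le\ell$. Hence $Q(f,f)\geq\ell\Qs(f,\Psi)-\ell|c_f|$. This contradicts Lemma \ref{l:Qs} if $C$ is large. Now let $\eta\to0$.
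\end{proof}

\subsection{Reaching all momenta}
The barrier in the next lemma is modeled on \cite[Lemma 3.4]{IMS} and \cite[Lemma 3.2]{HST}.

\begin{lemma}\label{l:merge}
Let $R_1,R_2,\xi,\kappa$ be as in Lemma \ref{l:gain}, and let $\ell_1,\ell_2\in(0,1]$. If $f\geq\ell_i$ on $\cC_{t_0}\times\{K_u\le R_i\}$ for $i=1,2$, then
\[
f\geq c\,\kappa^{N+8}(u^0)^{-2}\ell_1\ell_2\min\{t-t_0,1\}\qquad\text{on }\cC_{t_0}\times\{K_u\le(1-2\xi)(R_1+R_2)\}.
\]
\end{lemma}

\begin{proof}
Let $S=R_1+R_2$. Take a standard cutoff function $\varphi$ of $K_u(p)$, equal to $1$ for $K_u\le(1-2\xi)S$ and to $0$ for $K_u\geq(1-\xi)S$. Since $[K_u]_p\le C\ip{\bu}{\bp}$, on the support of $\varphi$ we have $[\varphi]_p\le C\kappa^{-2}$ and, by \eqref{e:triangle}, $p^0\le Cu^0/\kappa$. There, Lemma \ref{l:Qs} gives
\[
|\Qs(f,\varphi)|+|c_f|\le\Lambda:=Cu^0\kappa^{-3},
\]
and we may assume $\Lambda\geq1$. With $c_*\in(0,\frac12]$ to be chosen, define
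\[
b=c_*\frac{\kappa^{N+5}\ell_1\ell_2}{u^0},\qquad a(t)=\frac b\Lambda\big(1-e^{-\Lambda(t-t_0)}\big),\qquad\underline f=a(t)\varphi(p)-\eta .
\]
Then $a'+\Lambda a=b$ and $a\le\ell_1/2$.

Suppose that $f$ touches $\underline f$ for the first time at some point of $\cC_{t_0}\times\R^3$. There, $t>t_0$, $\varphi(p)>0$, and $f\le a$, so
\[
a'\geq Q(f,f)\geq\Qs(f,f-\underline f)-\Lambda a .
\]
The function $f-\underline f$ is nonnegative and vanishes at $p$. Returning to the original variables and applying Lemma \ref{l:gain}, we obtain
\[
b\geq\Qs(f,f-\underline f)=\frac1{p^0}\iint Wf(q')(f-\underline f)(p')\dd\omega\,\frac{\mathrm dq}{q^0}\geq c\,\frac{\kappa^{N+5}\ell_1\ell_2}{u^0}.
\]
This is false if $c_*$ is small. Letting $\eta\to0$ gives $f\geq a\varphi$, and $a\geq\frac b{2\Lambda}\min\{t-t_0,1\}$.
\end{proof}

\begin{proposition}\label{p:juttner}
For $R>0$ and $\eps\in(0,\frac12]$, there is $c\in(0,1)$, depending also on $R$ and $\eps$, with the following property. Suppose that $\ell\in(0,1]$, $0<\tau\le c/u^0$, $t_0+\tau\le T$, and
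\[
f(t_0,\cdot,\cdot)\geq\ell\qquad\text{on }\overline B_\tau(x_1)\times\{K_u\le R\}.
\]
Then, for all $p\in\R^3$,
\[
f(t_0+\tau,x_1,p)\geq\Big(\frac{c\tau\ell}{(u^0)^2}\Big)^{1+\frac{K_u(p)}{(1-\eps)R}} .
\]
\end{proposition}

\begin{proof}
Constants in this proof may depend on $R$ and $\eps$. Let $\cC$ have tip $(t_0+\tau,x_1)$, and put $E_0=(1-\eps/2)R$. Apply Lemma \ref{l:transport} with $\psi$ a cutoff function of $K_u(p)$ alone, so that $P\le Cu^0$ and $D\le C$. If $\tau u^0$ is small, we get $f\geq\ell_1:=\ell/2$ on $\cC_{t_0}\times\{K_u\le E_0\}$.

For $j\geq1$, set
\[
\xi_j=\eps2^{-j-2},\qquad E_j=(1-2\xi_j)E_{j-1},\qquad t_j=t_0+(1-2^{-j})\tau .
\]
Then $E_j\geq(1-\eps)R$. By induction on $j$, we construct numbers $\ell_n\in(0,1]$ such that
\[
f\geq\ell_n\quad\text{on }\cC_{t_j}\times\{K_u\le nE_j\}\qquad\text{for }1\le n\le2^j .
\]
At stage $j$, only the integers $2^{j-1}<n\le2^j$ are new. For these, let $n_1=\lceil n/2\rceil$ and $n_2=\lfloor n/2\rfloor$. Apply Lemma \ref{l:merge} in $\cC_{t_{j-1}}$, with $R_i=n_iE_{j-1}$ and $\xi=\xi_j$. Since $\kappa\geq cn^{-2}$ and $t_j-t_{j-1}\geq\tau/(2n)$, we may take
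\[
\ell_n=c_1n^{-J}\tau(u^0)^{-2}\ell_{n_1}\ell_{n_2},\qquad J=2N+17,
\]
for some $c_1\in(0,1)$. As $n_1n_2\geq\frac29n^2$, the numbers $w_n=c_1(2/9)^Jn^{-J}\tau(u^0)^{-2}\ell_n$ satisfy $w_n\geq w_{n_1}w_{n_2}$. Therefore $\ell_n\geq w_n\geq w_1^n$. At the tip of the cone, we use this bound with the least $n\geq1$ such that $K_u(p)\le n(1-\eps)R$.
\end{proof}

\subsection{Filling the cone}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:lower}]
Call $(t,x)$ \emph{$\beta$-good} if $f(t,x,p)\geq e^{-\beta p^0}$ for all $p$. Every value of $\beta$ below is controlled by the quantities listed in the theorem and by the parameters of the step in which it appears.

\textbf{Step 1: short times.} Choose $R$ with $\{K_{p_0}\le R\}\subset B_r(p_0)$. By Proposition \ref{p:juttner}, for each small $\tau>0$ there is a $\beta$ such that $(\tau,x)$ is $\beta$-good whenever $|x-x_0|<r-\tau$.

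\textbf{Step 2: one flight.} Fix $w\in(0,1)$ and $J\geq1$, and let $r_1>0$ be small in terms of $w$ and $J$. We claim that if all points of $\{t_0\}\times\overline B_{r_1}(y_0)$ are $\beta$-good and $t_0+Jr_1\le T$, then for some $\beta'$, all points of $\{t_0+Jr_1\}\times\overline B_{wJr_1}(y_0)$ are $\beta'$-good.

Let $|y-y_0|\le wJr_1$. Pick $\eta\in(0,\frac14]$ with $wJ/(J-\eta)\le(1+w)/2$, and define the momentum $v$ by $\hat v=(y-y_0)/((J-\eta)r_1)$. We use Lemma \ref{l:transport} in the cone with tip $(t_0+Jr_1,y)$, with
\[
\psi(x,p)=\chi\big(|x-y_0|^2/r_1^2\big)\,\chi(K_v(p)).
\]
Because $t-t_0\le Jr_1$, the constants $P$ and $D$ depend only on $w$ and $J$. For small $r_1$, we obtain $f\geq e^{-\beta P}(\Psi-\frac12)$. At time $t_0+(J-\eta)r_1$, we have $\Psi=1$ on $\overline B_{\eta r_1}(y)\times\{K_v\le R\}$, for some $R>0$ depending on $w$ and $J$. Proposition \ref{p:juttner} with $\tau=\eta r_1$ proves the claim.

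\textbf{Step 3: following a timelike segment.} Let $(t,x)$ be as in the theorem, and put $m=\min\{t,r,t+r-|x-x_0|\}>0$. Choose $y_0$ with $|y_0-x_0|\le r-m/2$ and $|x-y_0|\le t-m/2$. By Step 1, for a small $\tau\le m/4$, the points of $\{\tau\}\times\overline B_{m/8}(y_0)$ are good. The segment from $(\tau,y_0)$ to $(t,x)$ has speed at most $w_0=1-m/(4T)$.

Take $w=(1+w_0)/2$ and $J=2/(1-w_0)$, so that $wJ=w_0J+1$. Choose $r_1\le m/8$ as in Step 2, and such that $(t-\tau)/(Jr_1)$ is an integer. Each use of Step 2 advances a good ball of radius $r_1$, centered on the segment, by the time $Jr_1$. After a controlled number of steps, the ball is centered at $(t,x)$. Since $m$ is bounded below on compact subsets of the region, the lower bound follows.

Finally, if $\dist(x,\Omega)<t$, choose $x_0\in\Omega$ with $|x-x_0|<t$. The continuity of $\fin$ provides suitable $\ell$, $r$, and $p_0$, so $f(t,x,p)>0$.
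\end{proof}

\section{Upper bounds and the profile of the front}\label{s:front}

\subsection{Touching from above}
Our barriers decay much faster in $p$ than \eqref{e:decay} guarantees for $f$. To be sure that a contact point exists, we truncate their exponents. For $R\geq2$, let $\Phi_R$ be smooth and nondecreasing on $[0,\infty)$, with $\Phi_R(y)=y$ for $y\le R-1$, with
\[
\min\{y,R\}-1\le\Phi_R(y)\le\min\{y,R\},
\]
and with its first two derivatives bounded independently of $R$.

\begin{lemma}\label{l:touch}
Let $Y(p)=a+\ip{\zeta}{\bp}$, where $a\in\R$ and $\zeta\in\R^4$, and suppose that $Y\geq Y_*$ on $\R^3$ for some $Y_*\in[0,R]$. Let $A>0$, $\beta\in[\beta_0/4,\beta_0/2]$, and $B=Ae^{-\Phi_R(Y)-\beta p^0}$. If $f\in C^2(\R^3)$, $0\le f\le B$, and $f(p)=B(p)$, then
\[
Q(f,f)(p)\le C(1+|\zeta|)^2Ae^{-Y_*}\,p^0B(p),
\]
where $C$ depends only on $s$, $C_0$, and $\beta_0$.
\end{lemma}

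\begin{proof}
We have $Q(f,f)(p)\le\Qs(f,B)(p)+c_f(p)B(p)$, and
\begin{equation}\label{e:f-small}
f(z)\le CAe^{-Y_*}e^{-\beta z^0}.
\end{equation}
Lemma \ref{l:Qs} then handles $c_f$. We split the integral defining $\Qs$ at $h\theta=\eps_z$, where $\eps_z^{-1}=2z^0(1+|\zeta|)$.

Suppose that $h\theta\le\eps_z$. The boost from the rest frame of $z$ has norm at most $2z^0$, so \eqref{e:k} gives $|\bk|\le Ch\theta z^0$ and $|\bar\bk|\le Ch^2\theta^2z^0$ in the original frame. Regard $B$ as a function on the convex hull of the mass shell in $\R^4$. The gradient of $\log B$ is at most $C(1+|\zeta|)$, and its Hessian is at most $C|\zeta|^2$. In particular, $B\le CB(p)$ on the segment from $\bp$ to $\bp+\bk$. Taylor's formula yields
\[
\int(B(p')-B(p))\dd\be\le CB(p)(h\theta/\eps_z)^2 .
\]
By \eqref{e:Wtilde}, the integral over these angles is at most
\[
CB(p)(1+h)^{4-2s}(h/\eps_z)^{2s}\le CB(p)(p^0z^0)^2\eps_z^{-2}.
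\]
Integrating in $z$ with the help of \eqref{e:f-small} gives a contribution of the required size.

On the set $h\theta>\eps_z$, we drop the term $-B(p)$ and return to the variables $(q,\omega)$. We claim that
\[
\min\{Y(p'),R\}+\min\{Y(q'),R\}\geq\min\{Y(p),R\}+Y_* .
\]
This is clear if one of the terms on the left equals $R$. Otherwise, the left side is $Y(p)+Y(q)$, by conservation of energy and momentum. Consequently,
\[
f(q')B(p')\le B(q')B(p')\le CAe^{-Y_*}e^{-\beta q^0}B(p).
\]
On this set we also have $g\theta\geq h\theta\geq c\eps_q$. Indeed, either $h\theta>\frac12\geq\eps_q$, or else $g(z,q)\le\frac12$ and $z^0\le Cq^0$ by \eqref{e:triangle}. The integral of $W$ over $\{g\theta\geq c\eps_q\}$ is at most $C(p^0q^0)^2\eps_q^{-2}$. Integrating in $q$ finishes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:lower}]
Let $\dist(x_1,\Omega)\geq t_1>0$. Since $\Omega$ is open, $\fin$ vanishes over the base of the cone $\cC$ with tip $(t_1,x_1)$. Let $C$ be the constant in Lemma \ref{l:touch}. For small $A>0$, put $B=Ae^{-\beta(t)p^0}$ with $\beta(t)=\beta_0/2-2CAt$. By \eqref{e:decay}, $f/B\to0$ uniformly as $|p|\to\infty$. If $f<B$ fails in $\cC\times\R^3$, there is therefore a first contact point, and at that point $Q(f,f)\geq2CAp^0B$. This contradicts Lemma \ref{l:touch} with $Y\equiv0$. Letting $A\to0$, we find $f=0$ in $\cC\times\R^3$.
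\end{proof}

\subsection{A barrier near the light cone}
For the rest of this section, we assume the hypotheses of Theorem \ref{t:front}. Fix $\eps\in(0,\frac18]$ and a point $(t_1,x_1)$ with $t_1\in[t_*,T]$. Let $\delta$, $\gamma$, $u$, and $x_b$ be the associated quantities, and let $\cC$ be the cone with this tip. We write
\[
d=t_1-\delta=\dist(x_1,\Omega),\qquad n=\frac{x_1-x_b}d,\qquad L=\log\frac1\delta,
\]
\[
\lambda=\frac{(1+\alpha-3\eps)L}E,\qquad\mu=\frac{\eps L}{2(E+1)} .
\]
Constants, and the meaning of ``$\delta$ small,'' may now depend also on $\eps$, $t_*$, $T$, the data, and \eqref{e:decay}. They never depend on the point. We take $\delta$ so small that $\mu\geq1$.

Call a smooth four-vector field $\bZ=(Z^0,Z)$ on $\cC$ \emph{admissible} if:
\begin{enumerate}
\item[(i)] $\ip{\bZ}{\bp}$ is nonincreasing along characteristics;
\item[(ii)] $Z^0\geq|Z|$ and $Z^0\geq\phi(t):=t(t_1-t)/(t_1\delta)$;
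\item[(iii)] $Z=0$ and $Z^0\le1$ when $t=0$ and $x\in\Omega$.
\end{enumerate}
We use two examples. The first is the conformal Killing field
\begin{equation}\label{e:Z1}
\bZ=\frac1{2t_1\delta}\Big(t_1^2-t^2-|x-x_1|^2,\ -2t(x-x_1)\Big),
\end{equation}
which is always admissible. Indeed, $(\partial_t+\hat p\cdot\nabla_x)\ip{\bZ}{\bp}=-t/(t_1\delta p^0)$. Property (ii) follows from $|x-x_1|\le t_1-t$, and (iii) from $|x-x_1|\geq t_1-\delta$ in $\Omega$. The second is the boost field
\begin{equation}\label{e:Z2}
\bZ=\frac1\delta\big((x-x_b)\cdot n+\delta,\ tn\big),
\end{equation}
which is admissible if $\Omega$ is convex. Here $\ip{\bZ}{\bp}$ is constant along characteristics, $(x-x_b)\cdot n\geq t-\delta$ in $\cC$, and $(x-x_b)\cdot n\le0$ in $\Omega$.

For any admissible field, (ii) implies
\begin{equation}\label{e:Z-min}
p^0+\ip{\bZ}{\bp}\geq\sqrt{(1+Z^0)^2-|Z|^2}\geq\sqrt{1+2Z^0}.
\end{equation}
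Also, $\phi(t)\geq\min\{t,t_1-t\}/(2\delta)$, so
\begin{equation}\label{e:phi}
\int_0^{t_1}(1+\phi)^{-2}\dd t\le4\delta .
\end{equation}

\begin{proposition}\label{p:upper}
If $\bZ$ is admissible and $\delta$ is small, then
\begin{align}
f&\le\delta^{-1}e^{-\mu(p^0+\ip{\bZ}{\bp})}&&\text{in }\cC\times\R^3,\label{e:upper-cone}\\
f&\le\delta^{-1}e^{-\lambda(\gamma-1)}e^{-\mu(p^0+\ip{\bZ}{\bp})}&&\text{at }(t,x)=(t_1,x_1).\label{e:upper-tip}
\end{align}
\end{proposition}

\begin{proof}
Fix $\eta>0$, and define a speed and the corresponding kinetic energy by
\[
w(t,x)=\min\Big\{\frac{(d-|x-x_1|)_+}{t+\eta},\frac d{t_1+\eta}\Big\},\qquad\Gamma=(1-w^2)^{-1/2}-1 .
\]
Along a characteristic, the Lipschitz function $y=(d-|x-x_1|)/(t+\eta)$ satisfies $y'\le(|\hat p|-y)/(t+\eta)$. Hence $\max\{|\hat p|,y\}$ is nonincreasing, and so are $\max\{|\hat p|,w\}$ and $\max\{K(p),\Gamma\}$. By (i), the same is true of
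\begin{equation}\label{e:Y}
Y=\lambda\max\{K(p),\Gamma(t,x)\}+\mu\big(p^0+\ip{\bZ}{\bp}\big).
\end{equation}

Let $A=\delta^{\eps-1}$. Suppose that $(0,x)\in\cC$ and $\fin(x,p)>0$. Since $B_d(x_1)$ does not meet $\Omega$, we have $\Gamma=0$ and $\dist(x,\Omega^c)\le\delta$. By (iii), $Y\le\lambda E+2\mu(E+1)=(1+\alpha-2\eps)L$. Thus, over the base of the cone,
\begin{equation}\label{e:initial}
\fin\le C_1\delta^\eps Ae^{-Y}1_{\{K\le E\}} .
\end{equation}

Take $R\geq2$ larger than the maximum of $\sqrt{1+2Z^0}$ on $\cC$. With $C_2$ to be chosen, our barrier is
\[
B=Ae^{-\Phi_R(Y)-\beta(t)p^0},\qquad\beta(t)=\frac{\beta_0}2-C_2AL^2\int_0^t(1+\phi)^{-2}.
\]
By \eqref{e:phi}, the total decrease of $\beta$ is at most $4C_2\delta^\eps L^2$. For small $\delta$, we therefore have $\beta\geq\beta_0/4$, and \eqref{e:initial} gives $f<B$ at $t=0$.

Since $\Phi_R$ is bounded, \eqref{e:decay} shows that $f/B\to0$ uniformly as $|p|\to\infty$. If $f<B$ fails in $\cC\times\R^3$, there is thus a first contact point $(t,x,p)$, with $t>0$. As $\Phi_R(Y)$ is nonincreasing along the characteristic through this point,
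\begin{equation}\label{e:contact}
Q(f,f)\geq-\beta'(t)p^0B=C_2AL^2(1+\phi)^{-2}p^0B .
\end{equation}
For fixed $(t,x)$, the function $Y$ is the maximum of two affine functions of $\bp$. Replace $Y$ by one that attains the maximum at the contact point. This does not decrease $B$ anywhere, and it leaves the value at $p$ unchanged. By \eqref{e:Z-min}, Lemma \ref{l:touch} applies with $Y_*=\sqrt{1+2Z^0}$ and $|\zeta|\le CL(1+Z^0)$. It gives
\[
Q(f,f)\le CAL^2(1+Z^0)^2e^{-\sqrt{1+2Z^0}}p^0B\le CAL^2(1+\phi)^{-2}p^0B,
\]
with $C$ independent of $C_2$, $R$, and $\eta$. For $C_2>C$, this contradicts \eqref{e:contact}.

Letting $R\to\infty$, we obtain $f\le Ae^{-Y}$, which implies \eqref{e:upper-cone}. Since $\Gamma(t_1,x_1)\to\gamma-1$ as $\eta\to0$, we also obtain \eqref{e:upper-tip}.
\end{proof}

\subsection{Matching the barrier from below}

\begin{proposition}\label{p:lower}
There is $R_0>0$ such that the following holds for small $\delta$. For some momentum $v$ in the direction $n$, with $\gamma\le v^0\le(1-4\eps)^{-1/2}\gamma$, we have
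\[
f(t_1,x_1,p)\geq(c\delta^3\ell_*)^{1+2K_v(p)/R_0}\qquad\text{for all }p\in\R^3,
\]
where
\[
\ell_*=(c\delta^{1+\alpha})^{1+\frac{(1+2\eps)v^0}{(1-\eps)^2E}} .
\]
\end{proposition}

\begin{proof}
Place the origin at $x_b$, so that $x_1=dn$. For a vector $x$, write $x_\parallel=x\cdot n$ and $x_\perp=x-x_\parallel n$. Set $\tau=\eps\delta/2$ and $b=\sqrt{\eps r_0\delta}$.

\textbf{Step 1: acceleration in a thin layer.} The interior ball at $x_b$ is disjoint from $B_d(x_1)$, so it is $B_{r_0}(-r_0n)$. If $|x_\parallel+3\eps\delta|\le2\tau$ and $|x_\perp|\le b$, then, for small $\delta$,
\[
|x+r_0n|^2\le(r_0-2\eps\delta)^2+\eps r_0\delta\le(r_0-\eps\delta)^2 .
\]
At such points, $\fin\geq c\delta^\alpha$ for $K(p)\le(1-\eps)E$. Proposition \ref{p:juttner}, in the frame at rest, gives
\begin{equation}\label{e:accel}
f(\tau,x,p)\geq(c\delta^{1+\alpha})^{1+\frac{K(p)}{(1-\eps)^2E}}\qquad\text{if }|x_\parallel+3\eps\delta|\le\tau,\quad|x_\perp|\le b/2 .
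\end{equation}

\textbf{Step 2: flight to the front.} Let $v$ be the momentum that carries the point $-3\eps\delta n$ at time $\tau$ to the point $x_1$ at time $t_1-\delta^2$. That is,
\[
\hat v=Vn,\qquad V=\frac{d+3\eps\delta}{t_1-\tau-\delta^2}.
\]
For small $\delta$, we have $V\geq d/t_1$ and $1-V\geq(1-4\eps)\delta/t_1$. This gives the stated bounds on $v^0$. In particular, $v^0$ is comparable to $\delta^{-1/2}$. Define
\[
\psi(x,p)=\chi\Big(\frac{x_\parallel+3\eps\delta}\tau\Big)\chi\Big(\frac{4|x_\perp|^2}{b^2}\Big)\chi\Big(\frac{K_v(p)}{\eps^2}\Big).
\]
On its support, \eqref{e:triangle} gives $p^0\le P:=(1+2\eps)v^0$. Hence $f(\tau,\cdot,\cdot)\geq\ell_*\psi$ by \eqref{e:accel}.

We apply Lemma \ref{l:transport} in $\cC_\tau$, and so we must estimate $D$ and $M$. Write $p=L_vw$, where $L_v$ is the boost along $n$. Then
\begin{equation}\label{e:boost}
\hat p_\parallel-V=\frac{w_\parallel}{(v^0)^2(w^0+Vw_\parallel)},\qquad\hat p_\perp=\frac{w_\perp}{v^0(w^0+Vw_\parallel)} .
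\end{equation}
On bounded sets of $w$, these two functions are $O(\delta)$ and $O(\sqrt\delta)$ respectively, together with their derivatives. These sizes match the widths $\tau$ and $b$ of $\psi$. For $K_v(p)\le\eps^2$, we may take $L_p$ to be $L_v$ composed with a bounded Lorentz transformation. It follows that $D\le C$.

Next, use \eqref{e:upper-cone} with the field \eqref{e:Z1}. Together with \eqref{e:Z-min}, it gives
\[
\int p^0f\dd p\le M(t):=\min\big\{M_0,\,C\delta^{-1}e^{-\sqrt{\phi(t)/2}}\big\}\qquad\text{in }\cC .
\]
For small $\delta$, we have $M(t)\le\delta$ when $\min\{t,t_1-t\}\geq\delta^{3/4}$. Thus $PD\int_0^{t_1}M\le C\delta^{1/4}$, and Lemma \ref{l:transport} yields $f\geq\ell_*(\Psi-\frac12)$.

By \eqref{e:boost}, there is $R_0>0$, independent of $\delta$, such that $\Psi(t_1-\delta^2,\cdot,\cdot)=1$ on $\overline B_{\delta^2}(x_1)\times\{K_v\le R_0\}$. On this set, $f(t_1-\delta^2,\cdot,\cdot)\geq\ell_*/2$.

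\textbf{Step 3: spreading in the moving frame.} Since $\delta^2v^0\to0$, we may apply Proposition \ref{p:juttner} in the frame of $v$, on the time interval $[t_1-\delta^2,t_1]$, with $R=R_0$ and with $\frac12$ in place of $\eps$. As $\delta^2(v^0)^{-2}\geq c\delta^3$, the result follows.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t:front}]
Let $\rho=\int f(t_1,x_1,p)\dd p$. Integrating \eqref{e:upper-tip} gives $\rho\le C\delta^{-1}e^{-\lambda(\gamma-1)}$. In the other direction, the set $\{K_v\le\eps R_0/2\}$ has Lebesgue measure at least its invariant measure, which is independent of $v$. Proposition \ref{p:lower} therefore gives $\rho\geq c(c\delta^3\ell_*)^{1+\eps}$. Since $\gamma\to\infty$, we conclude that
\[
\frac{1+\alpha-3\eps}E-o(1)\le\frac{-\log\rho}{\gamma L}\le\frac{(1+\eps)(1+2\eps)}{(1-\eps)^2\sqrt{1-4\eps}}\cdot\frac{1+\alpha}E+o(1).
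\]
As $\eps$ is arbitrary and $\gamma\sim\sqrt{t_1/(2\delta)}$, this proves (a).

For (b), fix $\eps=\frac18$. Then $-\log(c\delta^3\ell_*)\le C\gamma L$. The momenta $u$ and $v$ have the same direction and comparable energies, so $\ip{\bu}{\bv}\le C$. By \eqref{e:triangle}, $1+2K_v(p)/R_0\le C\ip{\bu}{\bp}$, and the lower bound follows from Proposition \ref{p:lower}.

For the upper bound, we use the field \eqref{e:Z2}, which equals $(t_1/\delta)(1,n)$ at the tip. Since $|\hat u|=1-\delta/t_1$ and $\gamma^2\le t_1/\delta$,
\[
\gamma\ip{\bu}{\bp}=\gamma^2\frac\delta{t_1}p^0+\gamma^2|\hat u|(p^0-p\cdot n)\le p^0+\ip{\bZ}{\bp}.
\]
For small $\delta$, we have $\delta^{-1}e^{-\lambda(\gamma-1)}\le1$. Hence \eqref{e:upper-tip} gives $f(t_1,x_1,p)\le e^{-\mu\gamma\ip{\bu}{\bp}}$.
\end{proof}

\section{Bounded cross sections and weak solutions}\label{s:weak}

We now assume that $\sigma$ is bounded and satisfies \eqref{e:W-lower}. By a \emph{strong solution} in a cone $\cC$, we mean a Borel function $F$ with $0\le F\le Ce^{-p^0}$ for some $C$, which satisfies the integrated equation along every characteristic in $\cC$. The gain and loss terms are bounded quadratic maps for the norm $\sup e^{p^0}|F|$, so strong solutions are determined by their data. We first show that weak solutions agree with them. This is a local version of weak--strong uniqueness; see \cite{Lions} for the Newtonian theory.

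\begin{lemma}\label{l:unique}
If a weak solution $f$ and a strong solution $F$ have the same data over the base of $\cC$, then $f=F$ almost everywhere in $\cC\times\R^3$.
\end{lemma}

\begin{proof}
Let $m=\min\{f,F\}$. Along almost every characteristic, the derivative of $(F-f)_+$ is at most
\[
H=Q^+(F)-Q^+(m)+F\,\nu(|F-f|)\geq0 .
\]
Since $\int Q^+(G)\dd p=\int G\nu(G)\dd p$ for $G\geq 0$, and $m\le F\le Ce^{-p^0}$, we have $\int H\dd p\le C\int|F-f|\dd p$.

Let $(t_1,x_1)$ be the tip of $\cC$, and put $\varphi=(t_1-t-|x-x_1|)_+$. Then $(\partial_t+\hat p\cdot\nabla_x)\varphi\le0$. Test the inequality for $(F-f)_+$ and the continuity equation for $F-f$ against $\varphi$. Using $|F-f|=2(F-f)_+-(F-f)$, we find
\[
\iint\varphi|F-f|(t)\dd x\dd p\le C\int_0^t\iint\varphi|F-f|\dd x\dd p\dd t'.
\]
Gr\"onwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weak}]
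\textbf{Step 1: the positivity set.} Lemma \ref{l:unique} with $F=0$ shows that $f$ vanishes almost everywhere outside the light cone of $\Omega$.

For positivity, we use two facts. First, $\nu(f)\le C\int f\dd p$ is integrable along almost every characteristic, so positivity propagates forward along almost every characteristic. Second, the derivative of an absolutely continuous function vanishes almost everywhere on its zero set, so $Q^+(f)=0$ almost everywhere on $\{f=0\}$. Iterating Lemma \ref{l:gain} with $R_1=R_2$ and $\xi=\frac14$, we see that for almost every $(t,x)$, if $f(t,x,\cdot)$ is positive almost everywhere on some ball, then it is positive almost everywhere on $\R^3$.

These two facts give $f>0$ almost everywhere on $G\times\R^3$, where $G=\{(t,x):0<t<\dist(x,\Omega^c)\}$. If $\dist(x,\Omega)<t$, then the backward characteristic from $(t,x,p)$ meets $G$ for a nonempty open set of $p$. Using both facts once more proves the claim.

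\textbf{Step 2: a strong solution near the front.} We keep the notation of Section \ref{s:front}. Let $B=Ae^{-Y}$, with $A=\delta^{\eps-1}$ and $Y$ as in \eqref{e:Y}. Then $B$ is nondecreasing along characteristics. For fixed $(t,x)$, it is the minimum of two J\"uttner distributions $B_1$ and $B_2$, and $Q^+(B_i)=\nu(B_i)B_i$. By \eqref{e:Z-min},
\[
Q^+(B)\le\min_i\nu(B_i)B_i\le CA(1+\phi)^{-2}B .
\]
Together with \eqref{e:phi} and \eqref{e:initial}, this shows that, along every characteristic in $\cC$ and for small $\delta$,
\[
\fin+\int_0^tQ^+(B)\le C\delta^\eps B(t)\le B(t).
\]
Following \cite{KS,IS}, send $F$ to the solution $\widetilde F$ of
\[
(\partial_t+\hat p\cdot\nabla_x)\widetilde F+\nu(F)\widetilde F=Q^+(F),\qquad \widetilde F(0)=\fin .
\]
This map preserves the set $\{0\le F\le B\}$. A high iterate of it is a contraction for the norm $\sup e^{p^0}|F|$. Its fixed point is a strong solution in $\cC$, which by uniqueness does not depend on $\eta$, $\eps$, or $\bZ$. It therefore satisfies the conclusions of Proposition \ref{p:upper}. The solutions in different cones agree on overlaps, and by Lemma \ref{l:unique} they define a representative of $f$ near the front.

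\textbf{Step 3: the lower bound.} Fix a small $\delta_0>0$, and apply the construction of Step 2 to the cone with tip $(d+\delta_0,x_1)$. For $\delta\ll\delta_0$, this cone contains all the cones used in the proof of Proposition \ref{p:lower}. In it, $\nu(F)\le C$, with $C$ independent of $\delta$. Hence, along characteristics and for $t_0\le t$,
\[
F(t)\geq cF(t_0)+c\int_{t_0}^tQ^+(F).
\]
The first term replaces each use of Lemma \ref{l:transport}, with a constant $c$ instead of the factor $\frac12$. The second term and Lemma \ref{l:gain} give the conclusion of Lemma \ref{l:merge}. The proofs of Propositions \ref{p:juttner} and \ref{p:lower} use the equation only through these two lemmas and Proposition \ref{p:upper}, so both hold for $F$. The proof of Theorem \ref{t:front} now applies without change.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADVW} R.~Alexandre, L.~Desvillettes, C.~Villani, and B.~Wennberg. Entropy dissipation and long-range interactions. \emph{Arch. Ration. Mech. Anal.}, 152, 2000.

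\bibitem{Briant} M.~Briant. Instantaneous filling of the vacuum for the full Boltzmann equation in convex domains. \emph{Arch. Ration. Mech. Anal.}, 218, 2015.

\bibitem{Carleman} T.~Carleman. Sur la th\'eorie de l'\'equation int\'egrodiff\'erentielle de Boltzmann. \emph{Acta Math.}, 60, 1933.

\bibitem{CK} C.~Cercignani and G.~M. Kremer. \emph{The Relativistic Boltzmann Equation: Theory and Applications}. Birkh\"auser, 2002.

\bibitem{DE} M.~Dudy\'nski and M.~L. Ekiel-Je\.zewska. Global existence proof for relativistic Boltzmann equation. \emph{J. Stat. Phys.}, 66, 1992.

\bibitem{GPV} I.~M. Gamba, V.~Panferov, and C.~Villani. Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation. \emph{Arch. Ration. Mech. Anal.}, 194, 2009.

\bibitem{Glassey} R.~T. Glassey. Global solutions to the Cauchy problem for the relativistic Boltzmann equation with near-vacuum data. \emph{Comm. Math. Phys.}, 264, 2006.

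\bibitem{GS} R.~T. Glassey and W.~A. Strauss. Asymptotic stability of the relativistic Maxwellian. \emph{Publ. Res. Inst. Math. Sci.}, 29, 1993.

\bibitem{HST} C.~Henderson, S.~Snelson, and A.~Tarfulea. Self-generating lower bounds and continuation for the Boltzmann equation. \emph{Calc. Var. Partial Differential Equations}, 59, 2020.

\bibitem{HSTT} C.~Henderson, S.~Snelson, A.~Tarfulea, and M.~Taskovi\'c. Vacuum-filling and regularity up to the light cone for the relativistic Landau equation. arXiv:2612.35797, 2026.

\bibitem{IS} R.~Illner and M.~Shinbrot. The Boltzmann equation: global existence for a rare gas in an infinite vacuum. \emph{Comm. Math. Phys.}, 95, 1984.

\bibitem{IMSdecay} C.~Imbert, C.~Mouhot, and L.~Silvestre. Decay estimates for large velocities in the Boltzmann equation without cutoff. \emph{J. \'Ec. polytech. Math.}, 7, 2020.

\bibitem{IMS} C.~Imbert, C.~Mouhot, and L.~Silvestre. Gaussian lower bounds for the Boltzmann equation without cutoff. \emph{SIAM J. Math. Anal.}, 52, 2020.

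\bibitem{JS} J.~W. Jang and R.~M. Strain. Asymptotic stability of the relativistic Boltzmann equation without angular cut-off. \emph{Ann. PDE}, 8, 2022.

\bibitem{JSY} J.~W. Jang, R.~M. Strain, and S.-B. Yun. Propagation of uniform upper bounds for the spatially homogeneous relativistic Boltzmann equation. \emph{Arch. Ration. Mech. Anal.}, 241, 2021.

\bibitem{Jiang} Z.~Jiang. Global existence proof for relativistic Boltzmann equation with hard interactions. \emph{J. Stat. Phys.}, 130, 2008.

\bibitem{KS} S.~Kaniel and M.~Shinbrot. The Boltzmann equation. I. Uniqueness and local existence. \emph{Comm. Math. Phys.}, 58, 1978.

\bibitem{Lions} P.-L. Lions. Compactness in Boltzmann's equation via Fourier integral operators and applications. I, II. \emph{J. Math. Kyoto Univ.}, 34, 1994.

\bibitem{Mouhot} C.~Mouhot. Quantitative lower bounds for the full Boltzmann equation. I. Periodic boundary conditions. \emph{Comm. Partial Differential Equations}, 30, 2005.

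\bibitem{PW} A.~Pulvirenti and B.~Wennberg. A Maxwellian lower bound for solutions to the Boltzmann equation. \emph{Comm. Math. Phys.}, 183, 1997.

\bibitem{Silvestre} L.~Silvestre. A new regularization mechanism for the Boltzmann equation without cut-off. \emph{Comm. Math. Phys.}, 348, 2016.

\bibitem{Strain} R.~M. Strain. Global Newtonian limit for the relativistic Boltzmann equation near vacuum. \emph{SIAM J. Math. Anal.}, 42, 2010.

\end{thebibliography}

\end{document}
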